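\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bA}{{\bf A}}
\newcommand{\HA}{H_{\bf A}}
\newcommand{\jx}{\langle {\bf x}\rangle}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Pauli operators without rotational symmetry]
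{On the spectral type of two-dimensional Pauli operators
without rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral type of two-dimensional Pauli and magnetic
Schr\"odinger operators with slowly decaying magnetic fields or with
repulsive potentials, assuming no symmetry. For smooth fields of
power-like size that vary slowly on the scale of the cyclotron radius,
the spectrum is singular and wave packets spread more slowly than any
power of time. Pure point spectrum and dynamical localization hold for
all coupling constants outside a set of Hausdorff dimension zero,
whereas a generic compactly supported potential removes all embedded
eigenvalues. In particular, the dense point spectrum of Miller and
Simon occurs for non-radial fields.
\end{abstract}

\maketitle

\section{Introduction}

A charged particle of spin $\tfrac12$ in the plane, exposed to a
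perpendicular magnetic field $B=\partial_1A_2-\partial_2A_1$ and to an
electric potential $V$, has the Hamiltonian
\[
H:=\HA+V=\Pi^2-\sigma_3B+V\quad\mbox{on }L^2(\R^2,\C^2),
\qquad \Pi:=-\ri\nabla-\bA,
\]
where $\sigma_3={\rm diag}(1,-1)$. We study two situations in which the
eigenvalues of $H$, or of its spinless counterpart $\Pi^2+V$, can fill
an interval densely. The first was discovered by Miller and Simon
\cite{MiS}: if $V=0$ and $B$ is a radial field that decays like
$|\bx|^{-\gamma}$, $0<\gamma<1$, then $\Pi^2$ has pure point spectrum,
dense in $[0,\infty)$. The second is that of a repulsive potential which
outgrows the field. Here Mehringer \cite{Me} obtained dense pure point
spectrum on the whole real line for $B\sim|\bx|^s$ and $V\sim-|\bx|^t$
radial, in a certain range of exponents $s<t$. For Dirac operators see
\cite{MeS} and \cite{BMST}.

In these works the \emph{location} of the spectrum is found by a local
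construction that needs no symmetry. Its \emph{type} is found by
decomposing the operator with respect to angular momentum, and this
argument is lost under any non-radial perturbation. The problem was
taken up by C\'ardenas, Hundertmark, Stockmeyer and Wugalter
\cite{CHSW}. They keep the field radial and add a potential that is of
Gevrey class in the angle. They bound the moments of the position by a
power of time if the non-radial part decays like a sufficiently high
power of $|\bx|$, and by a power of $\log$ of time if it decays
exponentially. They point out that the spectral type is unknown even in
this setting, and suggest that continuous spectrum, presumably singular,
may appear.

In this article we answer this question for smooth fields of power-like
size, which need not be close to radial ones. The class contains
\[
B=b(\theta)r^s,\qquad V=-v(\theta)r^t,\qquad s<t<2s+2,\quad t>0,
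\]
and the fields $B=b(\theta)r^{-\gamma}$, $0<\gamma<1$, with $V=0$. Here
$(r,\theta)$ are polar coordinates, $r\ge1$, and $b,v$ are arbitrary
smooth positive functions. We prove the following.
\begin{itemize}
\item There is never any absolutely continuous spectrum. The spectral
  measures are carried by a set of dimension zero, and the moments of
  the position grow more slowly than any power of time.
\item The spectrum is pure point, with dynamical localization, for all
  values of a coupling constant outside a set of Hausdorff dimension
  zero. If $V=0$, the exponent $\gamma$ can serve as the parameter.
\item Exceptions do occur. A generic smooth potential supported in a
  small disc turns dense point spectrum into purely singular continuous
  spectrum.
\end{itemize}
We also obtain essential self-adjointness in the whole range above,
where $V$ may tend to $-\infty$ much faster than $-|\bx|^2$. The precise
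statements are Theorems \ref{thm1}--\ref{thm4}.

The role of the angular momentum is taken over by the magnetic moment
$\Pi^2/2B$. At energy $E$ it equals $(E-V)/2B$, which diverges at
infinity, so a particle can escape only by changing its magnetic moment.
In classical mechanics this quantity is an adiabatic invariant to all
orders \cite{Kr,Li}, and a semiclassical normal form of this kind was
established by Raymond and V\~u Ng\d{o}c \cite{RV}. We construct the
invariant as a differential operator near infinity. Our main step is to
turn it into a way of cutting off any solution of $(H-E)u=0$ at radius
$R$ with an error $O(R^{-\infty})$. No spectral gap is needed for this.

Several further ideas are borrowed. Adiabatic decoupling was used by
Howland \cite{Ho} to exclude absolutely continuous Floquet spectrum.
The elimination of double resonances comes from the theory of Anderson
localization \cite{FMSS,DK}. The generic absence of embedded eigenvalues
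follows the pattern of \cite{AHS,Go94,DMS,Go13}.

\medskip
{\it The article is organized as follows:} Section \ref{basic}
introduces the class of fields and collects standard facts. The results
are stated and applied in Section \ref{main}. Section \ref{cutoff}
contains the construction of the magnetic moment and of the cut-off. We
prove Theorem \ref{thm1} in Section \ref{proof1}, Theorems \ref{thm2}
and \ref{thm3} in Section \ref{proof2}, and Theorem \ref{thm4} in
Section \ref{proof4}. Two auxiliary lemmas are proved in the appendix.

\section{Setting and basic properties}\label{basic}

We always assume $\bA\in C^\infty(\R^2,\R^2)$. With $d:=\Pi_1+\ri\Pi_2$
we have
\begin{equation}\label{susy}
[\Pi_1,\Pi_2]=\ri B,\qquad d^*d=\Pi^2-B,\qquad dd^*=\Pi^2+B.
\end{equation}
Thus $\HA=d^*d\oplus dd^*$. The two components are unitarily equivalent
on the orthogonal complements of their kernels (see, e.g.,
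\cite[Sect.~2]{Me}).

Let $\jx:=(1+|\bx|^2)^{1/2}$. For $m\in\R$ and $\rho\le1$ we denote by
$S^m_\rho$ the set of real functions $f\in L^\infty_{\rm loc}(\R^2)$
that are smooth outside some disc and satisfy there
\[
|\partial^\alpha f(\bx)|\le C_\alpha\jx^{m-\rho|\alpha|}
\quad\mbox{for all }\alpha.
\]

\begin{definition}\label{adiabatic}
The pair $(B,V)$ is \emph{adiabatic} if $B\in S^s_\rho$ and
$V\in S^t_\rho$ with $t\ge0$, $\rho\le1$, and
\begin{eqnarray}
&&s<t<2(s+\rho),\label{exponents}\\
&&\liminf_{|\bx|\to\infty}|\bx|^{-s}|B(\bx)|>0,\label{ellB}\\
&&\limsup_{|\bx|\to\infty}|\bx|^{-t}V(\bx)<0\quad\mbox{if }t>0.
\label{ellV}
\end{eqnarray}
We set $J:=\R$ if $t>0$, and
$J:=(\limsup_{|\bx|\to\infty}V(\bx),\infty)$ if $t=0$.
\end{definition}

For $E\in J$, the first inequality in \eqref{exponents} says that
$(E-V)/|B|$ diverges at infinity. The second says that the cyclotron
radius $\sqrt{E-V}/|B|\approx|\bx|^{t/2-s}$ is small compared with the
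length $|\bx|^\rho$ on which the fields vary. The examples of the
introduction have $\rho=1$. The field
$B=\jx^{-1/4}\big(2+\sin(x_1\jx^{-1/2})\big)$ with $V=0$ is an example
with $\rho=\tfrac12$.

If $(B,V)$ is adiabatic, then so are $(B,V\pm B)$, with the same
interval $J$. It therefore suffices to study the scalar operator
\[
Q:=\Pi^2+V\quad\mbox{on }L^2(\R^2).
\]
Every result on $Q$ applies to both components of $H$.

We write $D_R:=\{|\bx|<R\}$ and $\|u\|_\Lambda:=\|u\|_{L^2(\Lambda)}$.
For a bounded open set $\Lambda$, let $Q_\Lambda$ be the Dirichlet
realization of $Q$. By elliptic regularity, $u$ lies in
$H^2_{\rm loc}$ whenever $u$ and $Qu$ lie in $L^2_{\rm loc}$. If
$v\in H^2$ has compact support in $\Lambda$, then
\begin{equation}\label{quasi}
\dist(E,\sigma(Q_\Lambda))\,\|v\|\le\|(Q-E)v\|.
\end{equation}
We call $E\in\R$ a \emph{generalized eigenvalue} if $(Q-E)u=0$ has a
solution $u\neq0$ for which $\|u\|_{D_R}$ is polynomially bounded in
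$R$.

\begin{lemma}\label{standard}
Let $|V|\le C_0\jx^t$ with $t\ge 0$, let $I$ be a compact interval, and
let $R\ge1$.
\begin{itemize}
\item[a)] If $\Lambda\subset D_R$, then $Q_\Lambda$ has at most
  $CR^{2+2t}$ eigenvalues below $\max I+1$. The constant depends only on
  $C_0$, $t$ and $I$.
\item[b)] Every self-adjoint realization of $Q$ satisfies
  $\|\one_{D_R}\one_I(Q)\|_{\rm HS}\le CR^{1+t}$.
\item[c)] Its spectral measure is carried by a set of generalized
  eigenvalues.
\end{itemize}
\end{lemma}

\begin{lemma}\label{weights}
Let $\Gamma>1$ and $p>0$. If a bounded operator $X$ satisfies
$\|X\|\le C_0$ and
$\|\one_{\{|\bx|\ge\Gamma R\}}X\one_{D_R}\|\le C_0R^{-p-1}$ for all
$R\ge1$, then $\|\jx^pX\jx^{-p}\|\le C(\Gamma,p)\,C_0$.
\end{lemma}

Both lemmas are proved in the appendix.

\section{Main results}\label{main}

Our first result holds for every operator in the class.

\begin{theorem}\label{thm1}
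Let $(B,V)$ be adiabatic. Then:
\begin{itemize}
\item[a)] $Q$ is essentially self-adjoint on $C_0^\infty(\R^2)$.
\item[b)] There is a Borel set $Y$ of packing dimension zero, and hence
  of Hausdorff dimension zero, such that $\one_{J\setminus Y}(Q)=0$. In
  particular, $\sigma_{\rm ac}(Q)\cap J=\emptyset$.
\item[c)] For all $f\in C_0^\infty(J)$ and $p,\varepsilon>0$ there is a
  constant $C$ such that
  \[
  \big\|\jx^pe^{-\ri\tau Q}f(Q)\jx^{-p}\big\|
  \le C(1+|\tau|)^\varepsilon,\qquad\tau\in\R.
  \]
\end{itemize}
\end{theorem}

\begin{remark}
For $\rho=1$ the bound $t<2s+2$ cannot be relaxed. At $t=0$, $s=-1$, the
radial example of \cite{MiS} has absolutely continuous spectrum at high
energies. If $B=r^s$ and $V=-r^t$ at infinity, with $s>-1$ and
$t>\max\{2,2s+2\}$, the radial operators are in the limit circle case at
infinity, so that a) fails.
\end{remark}

\begin{remark}
The criterion for self-adjointness in \cite{Me} requires
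$V\ge-C\jx^2$, and in \cite{Iw} the field compensates a further negative
potential of size $|B|$. In a), $|V|$ may be almost as large as
$|\bx|^2B^2$. On the other hand, we need more smoothness than \cite{Me}.
Likewise, \cite{CHSW} allows a rough radial dependence that our results
do not cover.
\end{remark}

We turn to the distinction between point and singular continuous
spectrum.

\begin{definition}
$Q$ is \emph{localized} in an interval $J'$ if its spectrum in $J'$ is
pure point, the corresponding eigenfunctions satisfy $\jx^pu\in L^2$ for
all $p>0$, and
\[
\sup_{\tau\in\R}\big\|\jx^pe^{-\ri\tau Q}\one_I(Q)\jx^{-p}\big\|<\infty
\]
for all $p>0$ and all compact intervals $I\subset J'$.
\end{definition}

\begin{theorem}\label{thm2}
Let $\Xi$ be an interval such that $(B,V+\lambda W)$ is adiabatic, with
fixed exponents $s,t,\rho$, for all $\lambda\in\Xi$. Assume that
$W\in S^\mu_\rho$ with $0\neq\mu\le t$, and that
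\begin{equation}\label{Wlower}
W(\bx)\ge c\jx^\mu,\qquad\bx\in\R^2,
\end{equation}
for some $c>0$. If $\mu>0$, it suffices that \eqref{Wlower} holds for
large $|\bx|$. Then $\Pi^2+V+\lambda W$ is localized in $J$ for all
$\lambda\in\Xi$ outside a set of Hausdorff dimension zero.
\end{theorem}

Note that $J$ does not depend on $\lambda$, since $t>0$ or $\mu<0$. One
may take for $W$ the repulsive potential itself, up to sign, or a
perturbation that decays like an arbitrarily high power. The next
theorem needs no electric potential at all.

\begin{theorem}\label{thm3}
Let $b\in C^\infty(\R^2)$ be positive, with $b(\bx)=b(\bx/|\bx|)$ for
$|\bx|\ge1$, and let $B=b\jx^{-\gamma}$. For all $\gamma\in(0,1)$
outside a set of Hausdorff dimension zero, $\Pi^2$ and $\Pi^2+B$ are
localized in $(0,\infty)$. For these $\gamma$, both $\Pi^2$ and $\HA$
have pure point spectrum, with eigenvalues dense in $[0,\infty)$.
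\end{theorem}

Localization does not hold for all adiabatic pairs. For an open disc
$D$, let $\cX$ be the Fr\'echet space of real smooth functions on $\R^2$
supported in $\overline D$.

\begin{theorem}\label{thm4}
Let $(B,V)$ be adiabatic, with $V$ smooth. For all $U$ in a dense
$G_\delta$ subset of $\cX$, the operator $Q+U$ has no eigenvalue in
$J\cap\ess(Q)$. Its spectrum is then purely singular continuous in every
open interval contained in $J\cap\ess(Q)$.
\end{theorem}

We conclude with the two situations from the introduction. If $B$ and
$V$ tend to zero at infinity, then $\ess(Q)=[0,\infty)$; see
\cite[Thm.~6.1]{CFKS} for $V=0$, and note that $V$ is relatively
compact. Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} therefore give:

\begin{corollary}
Let $0<\gamma<\rho\le1$. Let $B\in S^{-\gamma}_\rho$ satisfy
$|B|\ge c|\bx|^{-\gamma}$ for large $|\bx|$, and let $V\in S^0_\rho$ be
smooth and tend to zero at infinity. Then $\ess(H)=[0,\infty)$, and
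\begin{itemize}
\item[a)] $\sigma_{\rm ac}(H)=\emptyset$,
\item[b)] for each $\mu>0$, the spectrum of $H+\lambda\jx^{-\mu}$ is
  pure point for all $\lambda\in\R$ outside a set of Hausdorff dimension
  zero,
\item[c)] for generic $U\in\cX$, the spectrum of $H+U$ in $(0,\infty)$
  is purely singular continuous.
\end{itemize}
The same holds for $\Pi^2+V$.
\end{corollary}

\begin{corollary}
Let $B,V$ be smooth, with $B=b(\theta)r^s$ and $V=-v(\theta)r^t$ for
$r\ge1$. Assume that $b,v>0$ and $\max\{s,0\}<t<2s+2$. Then
$\HA+\lambda V$
\begin{itemize}
\item[a)] is essentially self-adjoint and has no absolutely continuous
  spectrum for any $\lambda>0$,
\item[b)] is localized in $\R$ for all $\lambda>0$ outside a set of
  Hausdorff dimension zero.
\end{itemize}
\end{corollary}

For b), apply Theorem \ref{thm2} to each component with $W=-V$. If $s>0$
and $3t<2(s+1)$, or if $B$ is constant and $t<1$, the spectrum equals
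$\R$ by \cite[Thms.~3, 4]{Me}, applied along a ray. In these cases the
eigenvalues in b) are dense in $\R$.

\section{The magnetic moment and the cut-off of solutions}\label{cutoff}

In this section $(B,V)$ is adiabatic and $I\subset J$ is a compact
interval. All four theorems rest on the following statement.

\begin{proposition}\label{key}
There are constants $K>4$, $R_0\ge1$ and $\delta>0$, with $\delta\le t$
if $t>0$, such that the following holds for every $M>0$. Let $R\ge R_0$
and $z=E+\ri\eta$, with $E\in I$ and $|\eta|\le R^{t-\delta}$. Suppose
that $u\in H^2_{\rm loc}(\R^2)$ solves $(Q-z)u=0$ on
\[
\Omega_R:=\{R<|\bx|<KR\}.
\]
Then there is $v\in H^2(\R^2)$, with $v=u$ on $D_{2R}$ and $v=0$ outside
$D_{KR/2}$, such that
\begin{equation}\label{keyest}
\|(Q-z)v\|_{\Omega_R}\le C_MR^{-M}\|u\|_{\Omega_R}.
\end{equation}
The constant $C_M$ does not depend on $R$, $z$ or $u$.
\end{proposition}

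Complex conjugation reverses the sign of $B$, so we may assume that
$B>0$ near infinity. Put $\kappa:=t-s$ and fix $\delta$ with
\[
0<\delta\le\min\{\kappa,\ s+\rho-t/2\},\qquad
\delta\le t\ \mbox{ if }t>0.
\]
Choose $R_0$ so large that, for $|\bx|\ge R_0$, the potential is smooth,
$B\ge c|\bx|^s$, and
\begin{equation}\label{Fbounds}
c_1|\bx|^\kappa\le F:=\frac{E-V}{2B}\le c_2|\bx|^\kappa
\qquad\mbox{for all }E\in I,
\end{equation}
where $c,c_1,c_2>0$. Then fix $K$ with
$c_1(K/2)^\kappa\ge2^{\kappa+1}c_2$.

All objects below live on $\Omega_R$. They are families indexed by $R$
and $z$, and all bounds are uniform in these parameters. Let $\cS^m$
consist of the smooth complex functions with
$|\partial^\alpha f|\le C_\alpha R^{m-\rho|\alpha|}$. Let $\cD^m$, the
operators of \emph{order} $m$, consist of the differential operators
\[
\sum_{j+k\le n}f_{jk}\,\Pi_1^j\Pi_2^k,\qquad
f_{jk}\in\cS^{m-(j+k)t/2},
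\]
where $n$ is arbitrary but independent of $R$ and $z$. Thus the order
measures the size in powers of $R$, not the number of derivatives. We
have $\Pi_j\in\cD^{t/2}$, $Q\in\cD^t$, $F\in\cS^\kappa$, and
$B^\beta\in\cS^{\beta s}$ for $\beta\in\R$. Moreover,
\[
[\Pi_1,\Pi_2]=\ri B\in\cS^{t-\kappa},\qquad
[\Pi_j,f]=-\ri\partial_jf\in\cS^{m+t/2-\kappa-\delta}
\quad\mbox{for }f\in\cS^m.
\]
By the Leibniz rule, $\cD^m\cD^{m'}\subset\cD^{m+m'}$ and
\begin{equation}\label{comm}
[\cD^m,\cD^{m'}]\subset\cD^{m+m'-\kappa},\qquad
[\cD^m,\cS^{m'}]\subset\cD^{m+m'-\kappa-\delta}.
\end{equation}

It is convenient to complete this filtered algebra. Let $\hD^m$ be the
space of formal series $\sum_nP_n$ with $P_n\in\cD^{m_n}$ and
$m\ge m_n\to-\infty$. Two series are identified if the orders of the
differences of their partial sums tend to $-\infty$. The product rule
and \eqref{comm} extend to these spaces. We write $\cO_m$ for an
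unspecified element of $\hD^m$.

\begin{lemma}\label{moment}
For every $M>0$ there is $N\in\cD^\kappa$ such that
\[
N-(2B)^{-1}\Pi^2\in\cD^{\kappa-\delta},\qquad[Q,N]\in\cD^{-M}.
\]
\end{lemma}

\begin{proof}
Set $a_0:=(2B)^{-1/2}d$ and $a_+:=d^*(2B)^{-1/2}$. Both have order
$\kappa/2$. By \eqref{susy}, \eqref{comm} and $\delta\le\kappa$,
\begin{equation}\label{leading}
[a_0,a_+]=1+\cO_{-\delta},\qquad\Pi^2=2Ba_+a_0+\cO_{t-\delta}.
\end{equation}
Let $a_-=a_0+\cO_{\kappa/2-\delta}$. Every $P\in\hD^m$ can be written
as
\begin{equation}\label{expand}
P=\sum_{j,k}f_{jk}\,a_+^ja_-^k+\cO_{m-\delta},\qquad
f_{jk}\in\cS^{m-(j+k)\kappa/2},
\end{equation}
with a finite sum. Indeed, truncate $P$, express it through the products
$d^{*j}d^k$, and substitute $d^*=a_+\sqrt{2B}$ and $d=\sqrt{2B}a_0$.

\smallskip
\emph{Step 1: Exact ladder operators.}
Suppose that $[a_-,a_+]=1+P$ with $P\in\hD^{-n\delta}$ and $n\ge1$. For
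$a_-=a_0$ this holds with $n=1$. Expand $P$ as in \eqref{expand} and put
\[
P':=\sum_{j,k}\frac{f_{jk}}{k+1}\,a_+^ja_-^{k+1}
\in\hD^{\kappa/2-n\delta}.
\]
Commutators with the coefficients $f_{jk}$ gain $\delta$ by
\eqref{comm}. Hence $[P',a_+]=P+\cO_{-(n+1)\delta}$, and replacing $a_-$
by $a_--P'$ improves $n$ to $n+1$. In the limit we obtain
$a_-=a_0+\cO_{\kappa/2-\delta}$ with
\[
[a_-,a_+]=1.
\]
Then $N_0:=a_+a_-$ satisfies $[N_0,a_\pm]=\pm a_\pm$. We do not need
$a_+$ and $a_-$ to be adjoint to each other.

\smallskip
\emph{Step 2: Functions of the guiding centre.}
We claim that for each $f\in\cS^m$ there is
$\hat f=f+\cO_{m-\delta}$ that commutes with $a_+$ and $a_-$. Consider
the derivations $\partial_+:=[a_-,\,\cdot\,]$ and
$\partial_-:=[\,\cdot\,,a_+]$. They commute, and they satisfy
$\partial_\pm a_\pm=1$ and $\partial_\pm a_\mp=0$. Each of them lowers
the order by $\kappa/2$, and by $\kappa/2+\delta$ when it acts on a
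function.

Let $P\in\hD^m$, and let $n$ exceed all degrees $j+k$ in \eqref{expand}.
In any non-zero term of an $n$-fold derivative of the sum in
\eqref{expand}, a coefficient is differentiated. So every $n$-fold
derivative of $P$ has order $m-n\kappa/2-\delta$. Iterating, we find for
each $l$ that all $n$-fold derivatives have order
$m-n\kappa/2-l\delta$ once $n$ is large enough. Therefore the series
\[
\hat f:=\sum_{j,k\ge0}\frac{(-1)^{j+k}}{j!\,k!}\,
a_+^j\,(\partial_+^j\partial_-^kf)\,a_-^k
\]
converges in $\hD^m$. All its terms except $f$ have order $m-\delta$.
The series for $\partial_\pm\hat f$ telescope to zero, which proves the
claim.

\smallskip
\emph{Step 3: Averaging.}
Suppose that $Q_n=Z_n+P$, where $n\ge1$ and
\[
[Z_n,N_0]=0,\qquad Z_n=2BN_0+V+\cO_{t-\delta},\qquad
P\in\hD^{t-n\delta}.
\]
By \eqref{leading}, this holds for $Q_1:=Q$ with
$Z_1:=2\hat BN_0+\hat V$. Expand $P$ as in \eqref{expand} and put
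\[
S:=\sum_{j\ne k}\frac{f_{jk}}{2B(j-k)}\,a_+^ja_-^k
\in\hD^{\kappa-n\delta}.
\]
By \eqref{comm}, the remainder in $Z_n$ and all commutators with a
function contribute to $[Z_n,S]$ only at order $t-(n+1)\delta$. Since
$[N_0,a_+^ja_-^k]=(j-k)a_+^ja_-^k$, we get
\[
[Z_n,S]=\sum_{j\ne k}f_{jk}\,a_+^ja_-^k+\cO_{t-(n+1)\delta}.
\]
The derivation $[S,\,\cdot\,]$ lowers orders by $n\delta$. Its
exponential $\Theta_n$ is therefore an automorphism of
$\bigcup_m\hD^m$, and $\Theta_n^{\pm1}-{\rm id}$ lowers orders by
$n\delta$. We obtain
\[
Q_{n+1}:=\Theta_nQ_n
=Z_n+\sum_j\hat f_{jj}\,a_+^ja_-^j+\cO_{t-(n+1)\delta}.
\]
The sum commutes with $N_0$, so the hypothesis holds for $n+1$.

Now choose $n$ with $t-n\delta\le-M$, and let
$\Theta:=\Theta_{n-1}\cdots\Theta_1$. Then
\[
\Theta^{-1}N_0=N_0+\cO_{\kappa-\delta},\qquad
[Q,\Theta^{-1}N_0]=\Theta^{-1}[Q_n,N_0]=\cO_{-M}.
\]
In view of \eqref{leading}, a sufficiently long partial sum of
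$\Theta^{-1}N_0$ is the required operator $N$.
\end{proof}

We would like to use a function of $N$ as a cut-off. On solutions, $N$
is close to multiplication by $F$, and this allows us to define such a
function by a Taylor expansion around $F$.

\begin{proof}[Proof of Proposition \ref{key}]
Let $N$ be given by Lemma \ref{moment}, and set
\[
L:=Q-z,\qquad G:=N-(2B)^{-1}L,\qquad G':=N-L(2B)^{-1}.
\]
Since $\eta/2B\in\cS^{\kappa-\delta}$, we have
$G-F\in\cD^{\kappa-\delta}$. Moreover $G'\in\cD^\kappa$ and
$LG-G'L=[Q,N]\in\cD^{-M}$. By induction,
\begin{equation}\label{intertwine}
LG^k-G'^kL\in\cD^{k\kappa-M},\qquad k\ge0.
\end{equation}
Define a linear map on operators by
\[
\cT P:=PG-FP=[P,F]+P(G-F).
\]
By \eqref{comm}, it maps $\cD^m$ into $\cD^{m+\kappa-\delta}$. Left
multiplication by $F$ commutes with right multiplication by $G$, so
$\cT^lL=\sum_k\binom lk(-F)^{l-k}LG^k$. With \eqref{intertwine} this
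yields differential operators $P_l$ such that
\begin{equation}\label{TlL}
\cT^lL-P_lL\in\cD^{l\kappa-M},\qquad P_0=1.
\end{equation}
Put $L_0:=L$, $L_1:=[L,F]$ and $L_2:=[L_1,F]=-2|\nabla F|^2$. Then
$L_k\in\cD^{t+k(\kappa-\delta)}$ and $[L_2,F]=0$. The rule
$\cT(PP')=[P,F]P'+P\,\cT P'$, applied to $L\cdot1$, gives
\begin{equation}\label{leibniz}
\cT^lL=\sum_{k=0}^{\min\{2,l\}}\binom lkL_k\,\cT^{l-k}1.
\end{equation}
Since $L$ is $-\Delta$ plus terms with at most one derivative, we also
have
\begin{equation}\label{chain}
L\,g(F)=\sum_{k=0}^2\frac1{k!}\,g^{(k)}(F)L_k
\end{equation}
for every smooth function $g$.

Choose $\phi_0\in C^\infty(\R)$ equal to $1$ on $(-\infty,2^\kappa c_2]$
and to $0$ on $[2^{\kappa+1}c_2,\infty)$, and let
$\phi:=\phi_0(\,\cdot\,/R^\kappa)$. By \eqref{Fbounds}, $\phi(F)=1$ for
$|\bx|\le2R$ and $\phi(F)=0$ for $|\bx|\ge KR/2$. Furthermore
$\phi^{(l)}(F)\in\cS^{-l\kappa}$, and for $l\ge1$ this function is
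supported in $\Omega_R':=\{2R\le|\bx|\le KR/2\}$. Fix $n$ with
$t-n\delta\le-M$ and define
\[
\Phi:=\sum_{j=0}^n\frac1{j!}\,\phi^{(j)}(F)\,\cT^j1 .
\]
By \eqref{chain},
\[
L\Phi=\sum_{j=0}^n\sum_{k=0}^2\frac1{j!\,k!}\,
\phi^{(j+k)}(F)\,L_k\,\cT^j1.
\]
The term with indices $j,k$ has order $t-(j+k)\delta$, so it lies in
$\cD^{-M}$ if $j+k>n$. For $l\le n$, the terms with $j+k=l$ add up to
$\phi^{(l)}(F)\cT^lL/l!$ by \eqref{leibniz}. Using \eqref{TlL} we
conclude that
\begin{equation}\label{almost}
L\Phi=\Phi'L+\mathcal E,\qquad\mathcal E\in\cD^{-M},
\end{equation}
where $\Phi'$ is a differential operator. The term $l=0$ does not
contribute to $\mathcal E$, so the coefficients of $\mathcal E$ are
supported in $\Omega_R'$.

The solution $u$ is smooth on $\Omega_R$. Let $v:=\Phi u$ there, and
extend $v$ by $u$ to the inside and by zero to the outside. Then
$Lv=\mathcal Eu$ on $\Omega_R$. Thus \eqref{keyest} follows once we show
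that
\begin{equation}\label{elliptic}
\|\Pi_1^j\Pi_2^ku\|_{\Omega_R'}
\le C_{jk}R^{(j+k)t/2}\|u\|_{\Omega_R}.
\end{equation}
Let $h:=R^{-t/2}$. Then $h\le1$, and $h\le R^\rho$ by
\eqref{exponents}. On a disc of radius $h$ centred in $\Omega_R'$, pass
to the Poincar\'e gauge at the centre and rescale to the unit disc. The
rescaled field $h^2B$ and potential $h^2(V-z)$ are uniformly bounded
together with all derivatives. Hence the same is true of the
coefficients of the rescaled equation. Interior elliptic estimates bound
the norm of $h^{j+k}\Pi_1^j\Pi_2^ku$ on the concentric disc of radius
$h/2$ by a constant times the norm of $u$ on the disc of radius $h$.
Summing the squares over a covering with bounded overlap gives
\eqref{elliptic}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

\begin{proof}[Proof of Theorem \ref{thm1}]
a) If $t=0$, then $V$ is bounded and the claim is well known \cite{LS}.
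Let $t>0$, and let $u\in L^2$ solve $(Q-z)u=0$ with $z=\pm\ri$.
Proposition \ref{key} applies with $I=\{0\}$. The function $v$ lies in
the domain of the closure of $Q$, which is symmetric. Hence
\[
\|u\|_{D_R}\le\|v\|\le\|(Q-z)v\|\le C_1R^{-1}\|u\|.
\]
Letting $R\to\infty$ shows that $u=0$.

b) It suffices to treat a compact interval $I\subset J$. If $(Q-E)u=0$
on $\R^2$ with $E\in I$, then \eqref{quasi} and \eqref{keyest} give
\begin{equation}\label{inner}
\dist(E,\sigma(Q_\Lambda))\,\|u\|_{D_R}\le C_MR^{-M}\|u\|_{\Omega_R}
\qquad\mbox{whenever }\Lambda\supset D_{KR}.
\end{equation}
If $u\neq0$ is polynomially bounded, it follows that
$\dist(E,\sigma(Q_{D_R}))$ decays faster than any power of $R$. So all
generalized eigenvalues in $I$ lie in
$Y:=\bigcap_{m\in\N}\bigcup_{l\in\N}Y_{m,l}$, where
\[
Y_{m,l}:=\big\{E\in I:\ \dist(E,\sigma(Q_{D_{2^n}}))\le2^{-mn}
\mbox{ for all }n\ge l\big\}.
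\]
By Lemma \ref{standard} a), for each $n\ge l$ the set $Y_{m,l}$ is
covered by $C2^{(2+2t)n}$ intervals of length $2^{1-mn}$. Its upper box
dimension is thus at most $(2+2t)/m$. Hence $Y$ has packing dimension
zero, and Lemma \ref{standard} c) gives the claim.

c) Let $I\subset J$ contain the support of $f$. Let $z=E+\ri\eta$ with
$E\in I$ and $0<|\eta|\le R^{-\delta}$. For $\psi$ supported in $D_R$,
apply Proposition \ref{key} to $u=(Q-z)^{-1}\psi$. Then
$(Q-z)v=\psi+\psi'$ with $\|\psi'\|\le C_MR^{-M}|\eta|^{-1}\|\psi\|$.
Since $u=v-(Q-z)^{-1}\psi'$, we obtain
\begin{equation}\label{resolvent}
\big\|\one_{\{|\bx|\ge KR\}}(Q-z)^{-1}\one_{D_R}\big\|
\le C_MR^{-M}|\eta|^{-2}.
\end{equation}
Set $g(E):=e^{-\ri\tau E}f(E)$. Choose $\chi\in C_0^\infty(-1,1)$ equal
to $1$ near $0$, and let
\[
\tilde g(E+\ri\eta):=\chi(R^\delta\eta)
\sum_{j=0}^2\frac{(\ri\eta)^j}{j!}\,g^{(j)}(E).
\]
Then $|\bar\partial\tilde g|\le C(1+|\tau|)^3R^{3\delta}\eta^2$. We
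insert \eqref{resolvent} in the Helffer--Sj\"ostrand formula
$g(Q)=\pi^{-1}\int\bar\partial\tilde g(z)(Q-z)^{-1}\,\rd E\,\rd\eta$
(see \cite[Thm.~8.1]{DS}). As $M$ is arbitrary, we get
\[
\big\|\one_{\{|\bx|\ge KR\}}g(Q)\one_{D_R}\big\|
\le C_M(1+|\tau|)^3R^{-M}
\]
for all $M$. For $R\le R_0$ this bound is trivial. Lemma \ref{weights}
now yields $\|\jx^qg(Q)\jx^{-q}\|\le C_q(1+|\tau|)^3$ for every $q>0$.
Complex interpolation with $\|g(Q)\|\le\|f\|_\infty$ gives the claim for
$p<q$ with $\varepsilon=3p/q$, and $q$ is arbitrary.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{proof2}

We show that $Q$ is localized unless a large disc and a surrounding
annulus have almost the same eigenvalue on infinitely many scales. Such
resonances are then removed by moving the parameter.

Let $T:\R^2\to[0,\infty)$ be continuous and comparable to $|\bx|^\nu$ at
infinity, for some $\nu>0$. For a fixed $\ell\in\N$ and large $n\in\N$
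we set
\[
\Lambda_n:=\{T<2^n\},\qquad\Lambda_n':=\{2^{n+\ell}<T<4^n\}.
\]

\begin{lemma}\label{criterion}
Let $(B,V)$ be adiabatic and let $I\subset J$ be a compact interval.
Suppose that there is $m\in\N$ such that, for all large $n$ and all
$E\in I$,
\begin{equation}\label{nonres}
\max\big\{\dist(E,\sigma(Q_{\Lambda_n})),\,
\dist(E,\sigma(Q_{\Lambda_n'}))\big\}\ge2^{-mn}.
\end{equation}
Then $Q$ is localized in $I$.
\end{lemma}

\begin{proof}
For large $R$, let $n$ be the least integer with
$D_{KR}\subset\Lambda_n$. Then $2^n$ is comparable to $R^\nu$. Hence
there is a constant $\Gamma>K$ such that, for large $R$,
\[
\{\Gamma R/K<|\bx|<\Gamma'R\}\subset\Lambda_n',\qquad
\Gamma':=K^2\Gamma.
\]
Let $u$ be any solution of $(Q-E)u=0$ on $\R^2$ with $E\in I$. If the
first distance in \eqref{nonres} is at least $2^{-mn}$, then
\eqref{inner} gives
\[
\|u\|_{D_R}\le C_MR^{m\nu-M}\|u\|_{D_{\Gamma'R}}.
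\]
Otherwise the second distance is at least $2^{-mn}$. Let $v_1$ and $v_2$
be the cut-offs of $u$ at the radii $\Gamma R/K$ and $K\Gamma R$. Then
$v_2-v_1$ has compact support in $\Lambda_n'$ and equals $u$ on
$\Omega_{\Gamma R}$. By \eqref{quasi} and \eqref{keyest},
\[
\|u\|_{\Omega_{\Gamma R}}\le C_MR^{m\nu-M}\|u\|_{D_{\Gamma'R}}.
\]
In both cases we obtain, after renaming $M$,
\begin{equation}\label{product}
\|u\|_{D_R}\,\|u\|_{\Omega_{\Gamma R}}
\le C_MR^{-M}\|u\|^2_{D_{\Gamma'R}}
\end{equation}
for all $M$ and all large $R$, uniformly in $E$ and $u$.

If $u\ne0$ is polynomially bounded, \eqref{product} shows that
$\jx^pu\in L^2$ for all $p$. By Theorem \ref{thm1} a), $u$ is then an
eigenfunction. So there are only countably many generalized eigenvalues
in $I$, and the spectrum in $I$ is pure point by Lemma \ref{standard} c).

Let $(u_j)$ be an orthonormal basis of the range of $\one_I(Q)$
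consisting of eigenfunctions, and let $X:=e^{-\ri\tau Q}\one_I(Q)$. By
\eqref{product},
\[
\|\one_{\Omega_{\Gamma R}}X\one_{D_R}\|
\le\sum_j\|u_j\|_{\Omega_{\Gamma R}}\|u_j\|_{D_R}
\le C_MR^{-M}\|\one_{D_{\Gamma'R}}\one_I(Q)\|_{\rm HS}^2.
\]
By Lemma \ref{standard} b), the right-hand side is $O(R^{2+2t-M})$,
uniformly in $\tau$. We sum over the radii $R,KR,K^2R,\dots$ and apply
Lemma \ref{weights}.
\end{proof}

Now let $B$, $V$ and $T$ depend on a parameter $\lambda$ in a compact
interval. We assume that all pairs are adiabatic with the same $t$ and
with $I\subset J$, and that $\jx^{-t}V$ is bounded uniformly in
$\lambda$. We denote by $e_{n,j}(\lambda)$ and $e'_{n,k}(\lambda)$ the
eigenvalues of $Q_{\Lambda_n}$ and $Q_{\Lambda_n'}$, in increasing order
and counted with multiplicity.

\begin{lemma}\label{exclusion}
Let $h(E)=E$, or let $h=\log$ if $I$ and all these eigenvalues are
positive. Suppose that there is $C_0$ such that, for all large $n$, the
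sets $\Lambda_n,\Lambda_n'$ lie in the disc of radius $2^{C_0n}$ for all
$\lambda$, and each function $g=h(e_{n,j})-h(e'_{n,k})$ satisfies
\begin{equation}\label{transversal}
|g(\lambda)-g(\lambda')|\ge2^{-C_0n}|\lambda-\lambda'|.
\end{equation}
Then $Q$ is localized in $I$ for all $\lambda$ outside a set of
Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $m$, and let $n$ be large. If \eqref{nonres} fails for some
$E\in I$, then two eigenvalues $e_{n,j}(\lambda)$ and
$e'_{n,k}(\lambda)$ lie within $2^{-mn}$ of $E$, and therefore
$|g(\lambda)|\le C2^{-mn}$. By Lemma \ref{standard} a), only indices
$j,k\le2^{C_1n}$ can occur, where $C_1$ does not depend on $\lambda$ or
$m$. By \eqref{transversal}, the set $\Xi_{m,n}$ of these $\lambda$ is
covered by $2^{2C_1n}$ sets of diameter at most $C2^{(C_0-m)n}$.

If $Q$ is not localized in $I$, then Lemma \ref{criterion} shows that,
for every $m$, the parameter lies in infinitely many $\Xi_{m,n}$. Given
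$\beta>0$, choose $m$ with $\beta(m-C_0)>2C_1$. Then
$\sum_n2^{2C_1n}2^{\beta(C_0-m)n}<\infty$. Hence the set of these
parameters has $\beta$-dimensional Hausdorff measure zero.
\end{proof}

A countable union of sets of dimension zero has dimension zero. In the
next two proofs we may therefore restrict the energy and the parameter
to compact intervals.

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $T(\bx)=|\bx|$ and $h(E)=E$. By the min-max principle, the
difference quotients in $\lambda$ of any Dirichlet eigenvalue on
$\Lambda$ lie between $\inf_\Lambda W$ and $\sup_\Lambda W$. For large
$n$ we have
\begin{align*}
\sup_{\Lambda_n}W&\le C2^{\mu n},&
\inf_{\Lambda_n'}W&\ge c'2^{\mu(n+\ell)}&&\mbox{if }\mu>0,\\
\inf_{\Lambda_n}W&\ge c'2^{\mu n},&
\sup_{\Lambda_n'}W&\le C2^{\mu(n+\ell)}&&\mbox{if }\mu<0,
\end{align*}
with $C,c'>0$ independent of $\ell$. If $\ell$ is large enough, the two
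ranges of difference quotients are in both cases at a distance of at
least $c'2^{\mu n}/2$. Thus \eqref{transversal} holds, and Lemma
\ref{exclusion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $B_\gamma:=b\jx^{-\gamma}$ and $\nu:=2-\gamma$. For
$\beta\in\{0,1\}$, the pair $(B_\gamma,\beta B_\gamma)$ is adiabatic
with $s=-\gamma$, $t=0$, $\rho=1$ and $J=(0,\infty)$. We use the
Poincar\'e gauge
\[
\bA_\gamma=\alpha_\gamma(\bx)\,(-x_2,x_1),\qquad
\alpha_\gamma(\bx):=\int_0^1B_\gamma(y\bx)\,y\,\rd y.
\]
As a one-form, $\bA_\gamma=T_\gamma\,\rd\theta$ with
\[
T_\gamma:=r^2\alpha_\gamma=\int_0^rB_\gamma(r',\theta)\,r'\,\rd r'.
\]
The function $1+T_\gamma$ is comparable to $\jx^\nu$. We define
$\Lambda_n$ and $\Lambda_n'$ with $T=T_\gamma$.

A change of $\gamma$ can be undone by a nearly conformal deformation of
the plane. Consider the smooth vector field
\[
X_\gamma:=w_\gamma\bx,\qquad
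w_\gamma:=-\partial_\gamma\alpha_\gamma/B_\gamma.
\]
Since $\bx\cdot\nabla T_\gamma=r^2B_\gamma$, we have
$\partial_\gamma T_\gamma+X_\gamma\cdot\nabla T_\gamma=0$. Let
$\Psi_\gamma$ be the flow of $X_\gamma$, with $\gamma$ as time and
$\Psi_{\gamma_0}={\rm id}$. It preserves $T$ and $\theta$, and so it
exists globally. It carries the sets $\Lambda_n,\Lambda_n'$ and the
forms $\bA$ and $B\,\rd^2x$ for $\gamma_0$ to those for $\gamma$. For
$r\ge1$, integration gives
\[
w_\gamma=\frac{\jx^2}{r^2}\Big(\frac{\log\jx}{\nu}-\frac1{\nu^2}\Big)
+c_\gamma(\theta)\frac{\jx^\gamma}{r^2}
\]
with a smooth function $c_\gamma$. Hence, uniformly in $\bx$ and
$\gamma$,
\begin{equation}\label{strain}
DX_\gamma=w_\gamma\,{\rm Id}+O(1),\qquad
{\rm div}\,X_\gamma=\frac2{\nu^2}\log(1+T_\gamma)+O(1).
\end{equation}

For a test function $u\neq0$, let $u_\gamma:=u\circ\Psi_\gamma^{-1}$ and
$\xi:=(-\ri\nabla-\bA_\gamma)u_\gamma$. The one-form $\xi$ is
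transported by the flow. Therefore $\int B_\gamma|u_\gamma|^2$ is
constant, and
\begin{align*}
\partial_\gamma\|u_\gamma\|^2&=\int{\rm div}\,X_\gamma\,|u_\gamma|^2,\\
\partial_\gamma\|\xi\|^2&=\int\big({\rm div}\,X_\gamma\,|\xi|^2
-2\,{\rm Re}\;\bar\xi\cdot DX_\gamma\,\xi\big)=O(1)\,\|\xi\|^2.
\end{align*}
In the last step the multiple of the identity in \eqref{strain} cancels,
because the dimension is two. Let $q_\gamma$ be the Rayleigh quotient of
$u_\gamma$ for $\Pi^2+\beta B_\gamma$. We conclude that
\begin{align*}
\partial_\gamma\log q_\gamma&\ge-2\nu^{-2}n\log2-C
&&\mbox{if }u_\gamma\in C_0^\infty(\Lambda_n),\\
\partial_\gamma\log q_\gamma&\le-2\nu^{-2}(n+\ell)\log2+C
&&\mbox{if }u_\gamma\in C_0^\infty(\Lambda_n'),
\end{align*}
where $C$ does not depend on $n$, $\ell$ or $u$. We integrate in
$\gamma$ and use the min-max principle. If $\ell$ is large enough, all
difference quotients of $\log e_{n,j}-\log e'_{n,k}$ are at least $1$.
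Lemma \ref{exclusion} with $h=\log$ now gives the localization of
$\Pi^2$ and $\Pi^2+B$.

Both operators are non-negative with essential spectrum $[0,\infty)$, so
they have dense pure point spectrum. The same holds for $\Pi^2-B$, by
the unitary equivalence stated after \eqref{susy}.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{proof4}

For $k\ge0$, let $\cX_k$ be the closure of $\cX$ in the $C^k$ norm. For
$U\in\cX_0$ the pair $(B,V+U)$ is adiabatic. Moreover
$\ess(Q+U)=\ess(Q)$, because $U$ is relatively compact by local elliptic
regularity. We use the unique continuation theorem \cite{Ar}: a non-zero
solution of $(Q+U-E)u=0$ cannot vanish on a non-empty open set.

Fix a compact interval $I\subset J$ and a unit vector $q\in L^2$, and
put $\Sigma:=I\cap\ess(Q)$. Let $Z$ be the set of $U\in\cX_0$ such that
\[
\|\one_{\{E\}}(Q+U)\,q\|\ge\tfrac34\qquad\mbox{for some }E\in\Sigma.
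\]
Since $(3/4)^2>1/2$, this energy $E=E(U)$ is unique. We write
$\psi(U):=\one_{\{E(U)\}}(Q+U)\,q$.

\begin{lemma}\label{branch}
The set $Z$ is closed in $\cX_0$. On $Z$, the function $E(\cdot)$ is
continuous and $\|\psi(\cdot)\|$ is upper semicontinuous. If $U_n\to U$
in $Z$ and $\|\psi(U_n)\|\to\|\psi(U)\|$, then $\psi(U_n)\to\psi(U)$ in
$L^2$.
\end{lemma}

\begin{proof}
Let $U_n\in Z$ converge uniformly to $U$. Every subsequence has a
further subsequence along which $E(U_n)\to E\in\Sigma$,
$\psi(U_n)\rightharpoonup\psi$ and $\|\psi(U_n)\|\to\beta\ge\frac34$.
Then $\psi$ lies in the range of $P:=\one_{\{E\}}(Q+U)$, and
$\|\psi\|\le\beta$. From $\sps q{\psi(U_n)}=\|\psi(U_n)\|^2$ we get
\[
\beta^2=\sps{Pq}{\psi}\le\beta\|Pq\|.
\]
Hence $U\in Z$, $E=E(U)$ and $\|\psi(U)\|\ge\beta$. If
$\|\psi(U)\|=\beta$, then $\|\psi(U_n)-\psi(U)\|^2$ tends to
$2\beta^2-2\sps{Pq}{\psi}=0$.
\end{proof}

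\begin{proof}[Proof of Theorem \ref{thm4}]
Let $I$ run through an exhaustion of $J$, and $q$ through a countable
dense subset of the unit sphere. If $Q+U$ has an eigenvalue in
$J\cap\ess(Q)$, then $U$ lies in one of the resulting sets $Z$. By
Baire's theorem it suffices to show that $Z\cap\cX$ has empty interior
in $\cX$. The last assertion then follows from Theorem \ref{thm1} b).

Suppose that the interior is not empty. Since $Z$ is closed, it contains
an open ball of $\cX_k$ for some $k$. An upper semicontinuous function
on this ball has a point of continuity. Let $U_0$ be such a point for
$\|\psi(\cdot)\|$, and set $E_0:=E(U_0)$ and $\psi_0:=\psi(U_0)$. As
$U\to U_0$ in $\cX_k$, we have $\psi(U)\to\psi_0$ in $L^2$ by Lemma
\ref{branch}. By elliptic regularity, $\psi(U)$ stays bounded in
$H^{k+2}_{\rm loc}$, so the convergence also holds in
$C^k(\overline D)$.

Choose a disc $D'\subset D$ on whose closure $\psi_0$ has no zero. Let
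$\cY\subset\cX_k$ be the closure of $C_0^\infty(D',\R)$. Choose a closed
ball $\mathcal B\subset\cY$, of radius $r_0>0$, on which
$\sps{\psi_0}{W\psi_0}\ge\|\psi_0\|^2$. For $W\in\mathcal B$, small
$\lambda$ and $U=U_0+\lambda W$, we have
\[
(E(U)-E_0)\,\sps{\psi_0}{\psi(U)}=\lambda\,\sps{\psi_0}{W\psi(U)}.
\]
Hence $(E(U)-E_0)/\lambda\ge\frac12$ for all small $\lambda\ne0$,
uniformly in $W$. Let $E'\ne E_0$ be close to $E_0$. By the intermediate
value theorem, for each $W\in\mathcal B$ there is $\lambda_W$ with
\[
0<|\lambda_W|\le2|E'-E_0|,\qquad E(U_0+\lambda_WW)=E'.
\]
The function $\psi_W:=\psi(U_0+\lambda_WW)$ satisfies
\begin{equation}\label{inhom}
(Q+U_0-E')\psi_W=-\lambda_WW\psi_W.
\end{equation}

In particular, a neighbourhood of $E_0$ lies in
$\Sigma\subset\sigma(Q+U_0)$. By Lemma \ref{standard} c), we can
therefore choose $E'\ne E_0$ to be a generalized eigenvalue of $Q+U_0$
and arbitrarily close to $E_0$. Let $\varphi\neq0$ be a corresponding
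polynomially bounded solution. Let $v$ be the cut-off of $\psi_W$ at a
large radius $R$. By \eqref{inhom} and \eqref{keyest},
\[
0=\sps{\varphi}{(Q+U_0-E')v}
=-\lambda_W\sps{\varphi}{W\psi_W}
+O\big(R^{-M}\|\varphi\|_{\Omega_R}\big).
\]
Taking $M$ large and $R\to\infty$, we find
$\sps{\varphi}{W\psi_W}=0$. Equivalently,
\begin{equation}\label{orth}
\sps{\varphi}{W\psi_0}
=\big\langle\varphi,\,W(1-\psi_W/\psi_0)\,\psi_0\big\rangle
\qquad\mbox{for all }W\in\mathcal B.
\end{equation}

Let $\omega$ be the norm of the functional
$W\mapsto\sps{\varphi}{W\psi_0}$ on $\cY$. By unique continuation,
$\omega>0$. The real and imaginary parts of $W(1-\psi_W/\psi_0)$ belong
to $\cY$. If $E'$ is close enough to $E_0$, their norms are at most
$r_0/4$ for all $W\in\mathcal B$. Then \eqref{orth} shows that the
functional is bounded by $r_0\omega/2$ on $\mathcal B$. But on a ball of
radius $r_0$ the supremum of its modulus is at least $r_0\omega$. This
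is a contradiction.
\end{proof}

\appendix

\section{Eigenvalue counting and generalized eigenfunctions}

\begin{proof}[Proof of Lemma \ref{standard}]
a) Let $\Pi^2_\Lambda$ be the Dirichlet realization of $\Pi^2$. By the
diamagnetic inequality, the kernel of $(\Pi_\Lambda^2+1)^{-1}$ is
dominated by that of $(-\Delta+1)^{-1}$ on $\R^2$. Hence
\begin{equation}\label{HS}
\|(\Pi_\Lambda^2+1)^{-1}\|_{\rm HS}^2\le|\Lambda|/4\pi\le R^2/4.
\end{equation}
The $j$-th eigenvalue of $Q_\Lambda$ is therefore at least
$2j^{1/2}/R-1-\sup_\Lambda|V|$, which gives the claim.

b) Let $\chi_R\in C_0^\infty(D_{2R})$ be equal to $1$ on $D_R$, with
derivatives bounded uniformly in $R$. Let $u$ lie in the range of
$\one_I(Q)$. Testing $Qu$ against $\chi_{2R}^2u$ gives
$\|\Pi u\|_{D_{2R}}\le CR^{t/2}\|u\|$. It follows that
$\|(\Pi^2+1)\chi_Ru\|\le CR^t\|u\|$. Now apply \eqref{HS} with
$\Lambda=D_{2R}$.

c) This is the usual eigenfunction expansion \cite[Sect.~C.5]{Si}. Let
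$w:=\jx^{-t-2}$. By b), $w\one_I(Q)$ is a Hilbert--Schmidt operator. The
trace class valued measure $S\mapsto w\one_S(Q)w$ on $I$ thus has a
non-negative density $P(E)$ of trace one with respect to its trace. This
trace has the same null sets as the spectral measure. For almost every
$E$ we have $P(E)w^{-1}(Q-E)\varphi=0$, first for a countable dense set
of $\varphi\in C_0^\infty(\R^2)$ and then for all of them. So $w^{-1}$
maps the range of $P(E)$ to polynomially bounded solutions of
$(Q-E)u=0$.
\end{proof}

\section{A weighted estimate}

\begin{proof}[Proof of Lemma \ref{weights}]
Let $\chi_0$ be the indicator function of $D_\Gamma$. For $k\ge1$, let
$\chi_k$ be that of $\{\Gamma^k\le|\bx|<\Gamma^{k+1}\}$. If $k\ge j+2$,
the hypothesis with $R=\Gamma^{k-1}$ gives
\[
\|\chi_k\jx^pX\jx^{-p}\chi_j\|\le CC_0\Gamma^{-k}
\le CC_0\Gamma^{-(k-j)}.
\]
If $k\le j+1$, the same norm is at most $CC_0\Gamma^{-p(j-k)}$. The
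claim follows from Schur's test.
\end{proof}

\end{document}
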